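\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\mGF}{\mu\mathsf{GF}}
\newcommand{\Fv}{\mathsf{Fv}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fin}{\models_{\mathrm{fin}}}
\newcommand{\mx}[1]{\lceil #1\rceil}
\newcommand{\sq}[1]{\mathsf{#1}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\;{\scriptstyle #3}}

\title{Axiomatizing consequence over finite models in guarded
inclusion logic and guarded fixed-point logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known partial axiomatization of inclusion logic covers first-order
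consequences over arbitrary models. We consider finite models, over
which even quantifier-free formulas have additional consequences. We
introduce a system of natural deduction that is sound over finite
models and complete for all consequences between guarded formulas,
first-order or not. Finiteness enters through a single rule, which
reverses an inclusion atom. The same method axiomatizes the finite
validities of guarded fixed-point logic and of guarded negation
fixed-point logic. For these it suffices to add to Park's axioms the
scheme that the converse of a well-founded relation is well-founded.
\end{abstract}

\section{Introduction}

This paper gives complete deduction systems, over finite models, for
the guarded fragment of inclusion logic and for guarded fixed-point
logic. \emph{Inclusion logic} ($\Inc$), due to Galliani \cite{Ga12},
adds atoms $\sq x\subseteq\sq y$ to first-order logic. Its formulas are
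evaluated on sets of assignments, called \emph{teams}, and the atom says
that every value of $\sq x$ in the team is also a value of $\sq y$.
Galliani and Hella \cite{GH} identified its expressive power as that of
positive greatest fixed-point logic.

Much of the interest in the logic comes from finite models. It captures
polynomial time on ordered finite structures \cite{GH}, and its atoms
are the inclusion dependencies of database theory. For atoms alone,
Casanova, Fagin and Papadimitriou \cite{CFP} showed that finite and
unrestricted implication coincide, and they axomatized both by three
rules. The coincidence fails once conjunction, disjunction and literals
are added (Example~\ref{ex:qf}). Hence no system that is sound over all
models can capture finite implication, even for quantifier-free
formulas.

The proof theory of first-order team logics has concentrated on
arbitrary models. Kontinen and V\"a\"an\"anen \cite{KV} axiomatized the
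first-order consequences of dependence logic, Hannula \cite{Ha} those of
independence logic, and Yang \cite{Ya} those of inclusion logic.
Kontinen and Yang \cite{KY} gave a complete logic for first-order team
properties. At the end of \cite{Ya}, Yang asks how far beyond
first-order consequences one can go, and which rules should be added.
The method of \cite{KV,Ha,Ya} rests on recursively saturated models and
gives no information about finite ones. Indeed, by Trakhtenbrot's
theorem, first-order consequence over finite models has no effective
axiomatization.

We therefore restrict the quantifiers and allow conclusions that are not
first-order. We introduce a system of natural deduction for which
\begin{equation}\label{eq:main}
\Gamma\fin\phi\iff\Gamma\vdash\phi
\end{equation}
holds whenever $\Gamma\cup\{\phi\}$ is a finite set of \emph{guarded}
formulas (Theorem~\ref{thm:main}). Guarded team logics were introduced
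by Gr\"adel and Otto \cite{GO}. Our guarded formulas include all
quantifier-free ones, and the premises in \eqref{eq:main} may also
contain unguarded existential quantifiers. The rules of the system
express the semantic clauses, locality and closure under unions, and one
further principle:
\[
\frac{\exists\sq x\sq y\,(\alpha(\sq x,\sq y)\wedge\sq y\subseteq\sq x)}
     {\exists\sq x\sq y\,(\alpha(\sq x,\sq y)\wedge\sq x\subseteq\sq y)}.
\]
This \emph{reversal rule} is the only one that fails in infinite models.
It is reminiscent of the cycle rules of Cosmadakis, Kanellakis and Vardi
\cite{CKV}, which reverse unary inclusion dependencies in the presence
of functional dependencies.

Our second result concerns the \emph{guarded fixed-point logic} $\mGF$
of Gr\"adel and Walukiewicz \cite{GW}, with arbitrary nesting of least
and greatest fixed points. This logic contains the modal $\mu$-calculus
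with converse modalities and lacks the finite model property. We prove
that a sentence of $\mGF$ holds in all finite models if and only if it
follows from Park's fixed-point axioms and the scheme
\begin{center}
\emph{if a definable relation is well-founded, then so is its converse}
\end{center}
(Theorem~\ref{thm:mgf}). The result extends to guarded negation
fixed-point logic (Corollary~\ref{cor:gn}). Finite validity is decidable
for these logics, by theorems of Boja\'nczyk \cite{Bo}, B\'ar\'any and
Boja\'nczyk \cite{BB}, and B\'ar\'any, ten Cate and Segoufin \cite{BCS}.
The question we settle is which principles generate the finite
validities, and we know of no earlier system of axioms for them.
Walukiewicz's completeness theorem \cite{Wa} concerns the $\mu$-calculus
without converse, where finite and unrestricted validity agree. The
cyclic calculi for the $\mu$-calculus with converse \cite{AELMV,KlV}
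concern arbitrary models.

Our proof starts from a Henkin model, as do the completeness proofs for
finite orders and trees in \cite{Do,GC}. In such a model the stages of
an induction look finite only to definable sets. The main step
(Theorem~\ref{thm:key}) replaces these stages by boundedly many natural
numbers, by means of a game. The idea that bounded ranks lead to finite
models, and that a bound can be found by pumping in a regular tree,
comes from \cite{Bo,BB}. Games with order constraints similar to ours
appear in \cite{EFK}. To win the game using only definable sets, we
adapt the thread preservers and the freezing of variables that Ben-Amram
\cite{BA} uses in size-change termination \cite{LJB}.

Section~2 fixes terminology, and Section~3 puts guarded formulas into a
normal form. Section~4 contains the game and the construction of finite
models. In Section~5 we present the system and its Henkin models, and in
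Section~6 we prove completeness. Section~7 gives an example and the
results on fixed-point logics.

\section{Preliminaries}

Signatures are countable and relational. Equality is built in, nullary
relation symbols are allowed, and models are nonempty. The letters
$\sq x,\sq y,\dots$ stand for finite sequences, and
$\alpha,\beta,\gamma$ for first-order formulas. We write $\Fv(\phi)$ for
the set of free variables of $\phi$. The formulas of $\Inc$ are given by
\[
\phi::=\alpha\mid\sq x\subseteq\sq y\mid\phi\wedge\phi\mid\phi\vee\phi
\mid\exists x\phi\mid\forall x\phi ,
\]
where $\sq x$ and $\sq y$ have the same length. A \emph{team} of a model
$M$ is a set of assignments into $M$ with a common finite domain. We
identify a team with the corresponding relation on $M$.

\begin{definition}\label{def:sem}
Let $X$ be a team whose domain contains the relevant free variables.
\begin{itemize}
\item $M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$.
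\item $M\models_X\sq x\subseteq\sq y$ iff every $s\in X$ has some
$s'\in X$ with $s(\sq x)=s'(\sq y)$.
\item $M\models_X\phi\wedge\psi$ iff $M\models_X\phi$ and
$M\models_X\psi$.
\item $M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ for some teams with
$M\models_Y\phi$ and $M\models_Z\psi$.
\item $M\models_X\exists x\phi$ iff $M\models_Y\phi$ for some team
$Y=\{s(a/x)\mid s\in X,\ a\in F(s)\}$, where each $F(s)\subseteq M$ is
nonempty.
\item $M\models_X\forall x\phi$ iff $M\models_Y\phi$ for
$Y=\{s(a/x)\mid s\in X,\ a\in M\}$.
\end{itemize}
We write $\Gamma\models\phi$ if every team that satisfies $\Gamma$
satisfies $\phi$, and $\Gamma\fin\phi$ if this holds in all finite
models.
\end{definition}

On first-order formulas the last four clauses agree with the first. We
use two further facts from \cite{Ga12}. By \emph{locality}, whether $X$
satisfies $\phi$ depends only on the restriction of $X$ to $\Fv(\phi)$.
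By \emph{union closure}, any union of teams satisfying $\phi$ satisfies
$\phi$. In particular there is a largest team with domain $\Fv(\phi)$
that satisfies $\phi$.

A first-order formula is \emph{guarded} if all its quantifiers occur in
the form $\exists\sq y(\gamma\wedge\beta)$ or
$\forall\sq y(\gamma\to\beta)$, where the \emph{guard} $\gamma$ is an
atom containing $\sq y$ and all free variables of $\beta$.

\begin{definition}
The \emph{guarded} formulas of $\Inc$ are given by
\[
\phi::=\beta\mid\sq x\subseteq\sq y\mid\phi\wedge\phi\mid\phi\vee\phi
\mid\exists\sq y(\gamma\wedge\phi)
\mid\forall\sq y(\neg\gamma\vee(\gamma\wedge\phi)).
\]
Here $\beta$ is a guarded first-order formula, and $\gamma$ is a
first-order atom containing $\sq y$ and $\Fv(\phi)$. If $\exists x\phi$
is also allowed without restriction, we obtain the
\emph{$\forall$-guarded} formulas.
\end{definition}

For example, the guarded sentence $\exists xy(Exy\wedge y\subseteq x)$
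says that there is an infinite $E$-walk, which is not a first-order
property. The anonymity atoms
$\exists\sq v(\sq x\sq v\subseteq\sq x\sq y\wedge\sq v\ne\sq y)$
discussed in \cite{Ya} are $\forall$-guarded. Some restriction is needed
on each side of \eqref{eq:main}, since by Trakhtenbrot's theorem neither
$\{\alpha\mid\alpha\fin\bot\}$ nor $\{\alpha\mid\top\fin\alpha\}$ is
recursively enumerable.

We rely on two classical theorems.

\begin{theorem}[Gr\"adel \cite{Gr99}]\label{thm:fmp}
Every satisfiable guarded first-order sentence has a finite model.
\end{theorem}

\begin{theorem}[B\"uchi and Landweber \cite{BL}]\label{thm:bl}
In a two-player game on a finite graph with an $\omega$-regular winning
condition, one of the players has a winning strategy with finite memory.
\end{theorem}

A \emph{sort} of $M$ is a finite disjoint union of powers $M^n$. A
subset of a sort is \emph{definable} if each of its components is
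first-order definable without parameters.

\section{Normal form}

In this section we describe the satisfaction of a guarded formula by a
system of positive conditions. This is a guarded form of the
translations in \cite{GH,Gr16}.

\begin{definition}\label{def:system}
A \emph{guarded system} consists of relation variables $Y_0,\dots,Y_n$,
called \emph{unknowns}, and a condition
$\forall\sq x_i(Y_i\sq x_i\to\theta_i)$ for each $i\le n$. Each
$\theta_i$ is of one of two kinds.
\begin{itemize}
\item[(a)] It is built by $\wedge$ and $\vee$ from atoms $Y_j\sq z$ and
guarded first-order formulas without unknowns, and its free variables
are among $\sq x_i$.
\item[(b)] It is a guarded formula
$\exists\sq y(\gamma\wedge Y_j\sq z)$ or
$\forall\sq y(\gamma\to Y_j\sq z)$, where $\gamma$ contains no unknown,
and $\sq x_i$ lists exactly its free variables.
\end{itemize}
A \emph{solution} is a tuple of relations satisfying all the conditions.
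\end{definition}

\begin{theorem}\label{thm:nf}
Let $\phi(\sq x)$ be guarded and let $R$ be a new relation symbol. There
is a guarded system, all of whose solutions satisfy $Y_0\subseteq R$,
such that for every model $M$ and team $R$ with domain $\sq x$,
\[
M\models_R\phi\iff\text{the system has a solution in $(M,R)$ with
}Y_0=R .
\]
\end{theorem}

\begin{proof}
Take an unknown $Y_\psi$ for each occurrence of a subformula $\psi$ in
the construction of $\phi$, with $Y_0=Y_\phi$. Let $\gamma_\psi$ be the
guard of the nearest quantifier above $\psi$, or $R\sq x$ if there is
none. Let $\sq x_\psi$ list the variables of $\gamma_\psi$, and
abbreviate $Y_\psi\sq x_\psi$ to $Y_\psi$. Put
$\theta_\psi=\gamma_\psi\wedge\theta^{\uparrow}_\psi\wedge
\theta^{\downarrow}_\psi$, with the last two conjuncts defined as
follows.

We let $\theta^\uparrow_\phi=\top$. If the parent $\chi$ of $\psi$ is a
conjunction or disjunction, then $\theta^\uparrow_\psi=Y_\chi$. If
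$\chi$ is a quantification, then
$\theta^\uparrow_\psi=\exists\sq w(\gamma_\chi\wedge Y_\chi)$, where
$\sq w$ lists the variables of $\sq x_\chi$ that are not free in $\chi$.
The formula $\theta_\psi^\downarrow$ is given by the table
\[
\begin{array}{l|l}
\psi&\theta^\downarrow_\psi\\ \hline
\beta&\beta\\
\sq u\subseteq\sq v&
\exists\sq x'_\psi\,(\gamma_\psi(\sq x'_\psi)\wedge Y_\psi\sq x'_\psi
\wedge\sq v'=\sq u)\\
\chi\wedge\chi',\quad\chi\vee\chi'&
Y_\chi\wedge Y_{\chi'},\quad Y_\chi\vee Y_{\chi'}\\
\exists\sq y(\gamma\wedge\chi)&\exists\sq y(\gamma\wedge Y_\chi)\\
\forall\sq y(\neg\gamma\vee(\gamma\wedge\chi))&
\forall\sq y(\gamma\to Y_\chi)
\end{array}
\]
where primed variables are fresh copies. In the second line we eliminate
each $v'_i$ by substituting $u_i$ for it. What remains is a conjunction
of equations among $\sq u$ and one guarded quantification.

The conditions say that each $Y_\psi$ satisfies $\gamma_\psi$, and that
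it satisfies $\psi$ in the first two cases. For a conjunction they say
$Y_\psi=Y_\chi=Y_{\chi'}$, and for a disjunction
$Y_\psi=Y_\chi\cup Y_{\chi'}$. For an existential quantification they
say that $Y_\psi$ and $Y_\chi$ have the same restriction to $\Fv(\psi)$.
For a universal one they say that $Y_\chi$ consists of all assignments
that satisfy $\gamma$ and agree on $\Fv(\psi)$ with a member of
$Y_\psi$. Up to locality, these are the clauses of
Definition~\ref{def:sem}. So the teams witnessing $M\models_R\phi$,
restricted to the variables $\sq x_\psi$, form a solution. Conversely,
in any solution each $Y_\psi$ satisfies $\psi$, by induction on $\psi$.

To reach the format of Definition~\ref{def:system}, give each quantified
subformula containing an unknown a new unknown of its own. These
subformulas occur positively, so the possible values of the old unknowns
do not change.
\end{proof}

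The proof uses only the semantic clauses and locality, and every
relation it constructs is first-order definable from the given ones. We
shall use this observation in Section~5.

\section{A game for bounded ranks}

In this section we prove the model-theoretic result behind both
completeness theorems.

We add finitely many \emph{rank symbols} $r$, each with an arity
$n\ge0$. A \emph{ranked model} is a model $M$ together with a linear
order $\Lambda$ and a function $r\colon M^n\to\Lambda$ for each rank
symbol. \emph{Ranked guarded formulas} are guarded first-order formulas
that may also contain \emph{rank atoms} $r(\sq z)\le r'(\sq z')$, though
not as guards. We call the ranks \emph{definably finite} in $M$ if every
rank atom defines a definable relation of $M$, and every $r$ attains a
minimum and a maximum on each nonempty definable subset of its domain.

\begin{theorem}\label{thm:key}
If a ranked guarded sentence $\sigma$ holds in a model $M$ with
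definably finite ranks, then $\sigma$ holds in a finite ranked model.
\end{theorem}

Fix $\sigma$ and $M$. We may assume that $M$ is infinite, that $\sigma$
contains a quantified variable, and that all its quantifiers are
existential. Let $k$ be the number of variables of $\sigma$, and take
new variables $x_1,\dots,x_k$. For a formula $\psi$ and a map
$f\colon\Fv(\psi)\to\{1,\dots,k\}$, let $\psi^f$ result from
substituting $x_{f(z)}$ for each free variable $z$.

Let $V$ be the finite set of \emph{terms} $r(x_{i_1},\dots,x_{i_n})$.
Let $\Phi$ consist of all $\psi^f$ with $\psi$ a subformula of $\sigma$,
together with all atoms in $x_1,\dots,x_k$ over the symbols of $\sigma$,
including equations and rank atoms. A \emph{bag} is a $k$-tuple of
distinct elements of $M$. Its \emph{type} is the set of formulas in
$\Phi$ that it satisfies. Each type induces a total preorder on $V$.

A \emph{challenge} $\rho$ consists of a subformula
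$\psi=\exists\sq y(\gamma\wedge\chi)$ of $\sigma$ and a map $f$ as
above. Let $I_\rho$ be the range of $f$, and let $V_\rho$ be the set of
terms that use only variables $x_i$ with $i\in I_\rho$. A bag $\sq b$
\emph{answers} $\rho$ at a bag $\sq a$ if
\begin{itemize}
\item $b_i=a_i$ for all $i\in I_\rho$, and
\item if $\sq a$ satisfies $\psi^f$, then $\sq b$ satisfies
$(\gamma\wedge\chi)^g$ for some $g$ extending $f$.
\end{itemize}
By the choice of $k$, every challenge has an answer at every bag.

The game starts from the type $\tau_0$ of some fixed bag. In round $i$,
Abelard chooses a challenge $\rho_i$. Eloise then chooses a type
$\tau_{i+1}$ such that some bag of type $\tau_{i+1}$ answers $\rho_i$ at
some bag of type $\tau_i$. Thus
\begin{equation}\label{eq:agree}
\text{$\tau_i$ and $\tau_{i+1}$ agree on formulas whose free variables
have indices in $I_{\rho_i}$.}
\end{equation}

A \emph{descending thread} in a play is a finite or infinite sequence of
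terms $u_m,u_{m+1},\dots$ such that $u_i\in V_{\rho_i}$, and
$u_{i+1}\le u_i$ holds in $\tau_{i+1}$. The step from $u_i$ to $u_{i+1}$
is \emph{strict} if this inequality is strict. \emph{Ascending threads}
are defined dually. Eloise wins if no descending or ascending thread has
infinitely many strict steps. A B\"uchi automaton can guess such a
thread, so the winning condition is $\omega$-regular.

Eloise cannot simply follow a sequence of bags in $M$, because the order
$\Lambda$ may have infinite chains in both directions.

\begin{lemma}\label{lem:win}
Eloise has a winning strategy with finite memory.
\end{lemma}

\begin{proof}
Otherwise Abelard has one, by Theorem~\ref{thm:bl}. Let $Q$ be its
finite set of reachable states. We may assume that a state $q$
determines the current type $\tau_q$ and Abelard's challenge $\rho_q$.
Write $q\cdot\tau$ for the state after Eloise's reply $\tau$.

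A \emph{configuration} is a pair $(q,\sq a)$ with $\sq a$ a bag of type
$\tau_q$. Put $(q,\sq a)\to(q\cdot\tau,\sq b)$ whenever $\sq b$ has type
$\tau$ and answers $\rho_q$ at $\sq a$. This relation is definable, and
every configuration has a successor. A \emph{region} is a nonempty
definable set $S$ of configurations that is closed under $\to$; the set
of all configurations is one. Let $G(S)$ be the finite graph of the
states and transitions that occur in $S$. Every infinite path in $G(S)$
is the tail of a play that follows Abelard's strategy.

Call $\ell\in\Lambda$ a \emph{constant} of $S$ if for each state $q$ of
$G(S)$ there is a term $c^\ell_q\in V$ with $c^\ell_q(\sq a)=\ell$ for
all $(q,\sq a)\in S$. A region has at most $|V|$ constants, and they
remain constants in its subregions. Choose $S$ with as many constants as
possible and, subject to that, with as few states as possible. The
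configurations of $S$ whose states are reachable in $G(S)$ from a given
state form a subregion. Hence $G(S)$ is strongly connected.

Call a term $u$ \emph{frozen} at $q$ if $u=c^\ell_q$ holds in $\tau_q$
for some constant $\ell$. If $u$ is not frozen at $q$, then $u(\sq a)$
is not a constant for any $(q,\sq a)\in S$. A thread along a path of
$G(S)$ is \emph{free} if none of its terms is frozen at the
corresponding state.

\medskip\noindent
\emph{Claim. Some finite path of $G(S)$ carries no free descending
thread from its first state to its last.}

Suppose that every finite path carries one. For a path $p$ ending in
$q$, let $\mathrm{top}(p)$ be a $\tau_q$-greatest term in which such a
thread ends. Let $m_q$ be $\tau_q$-least among the terms
$\mathrm{top}(p)$ with $p$ ending in $q$. It is not frozen at $q$.

Consider a transition $(q,\sq a)\to(q',\sq b)$ in $S$, and take $p$
ending in $q$ with $\mathrm{top}(p)=m_q$. Let $u$ be the penultimate
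term of a free descending thread through $pq'$ that ends in
$\mathrm{top}(pq')$. Then $u\le m_q$ holds in $\tau_q$, and
$m_{q'}\le\mathrm{top}(pq')\le u$ holds in $\tau_{q'}$. Since
$u\in V_{\rho_q}$, we obtain
\[
m_{q'}(\sq b)\le u(\sq b)=u(\sq a)\le m_q(\sq a).
\]
So the function $(q,\sq a)\mapsto m_q(\sq a)$ never increases along
$\to$. By definable finiteness it has a minimum on $S$, and the
configurations where the minimum is attained form a subregion. The
minimum is a constant of this subregion but not of $S$. This contradicts
the choice of $S$ and proves the claim.

\medskip
The dual argument, which uses a maximum, gives a finite path that
carries no free ascending thread. By strong connectivity, some infinite
path $q_0q_1\dots$ in $G(S)$ traverses both finite paths infinitely
often.

Let $(u_i)$ be an infinite descending thread on this path. It contains
infinitely many frozen terms. So there is a constant $\ell$ such that
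$u_i=c^\ell_{q_i}$ holds in $\tau_{q_i}$ for infinitely many $i$. Each
edge of the path is realized by a transition in $S$. Therefore, if
$u_i\le c^\ell_{q_i}$ holds in $\tau_{q_i}$, then
$u_{i+1}\le c^\ell_{q_{i+1}}$ holds in $\tau_{q_{i+1}}$. Moreover, the
second inequality is strict if the first is strict or the step is
strict. It follows that the thread has no strict step after it first
meets $\ell$. The same holds for ascending threads. Thus Eloise wins a
play that follows Abelard's strategy, a contradiction.
\end{proof}

Fix a strategy as in the lemma. There is a number $B$ such that no
thread in a play following this strategy has more than $B$ strict steps.
Otherwise some thread would pass twice through the same combination of
memory state, type, challenge and term, with a strict step in between.
Abelard could then win by repeating this segment.

Let $T$ be the tree of finite sequences of challenges. The strategy
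labels each node $t$ with a type $\tau_t$. Give the root a $k$-tuple of
distinct new elements. Give each child $t\rho$ the $k$-tuple that keeps
the entries of $t$ with indices in $I_\rho$ and has distinct new
elements elsewhere. Let $N$ be the set of all these elements. An element
has the same index wherever it occurs, and the nodes containing a given
set of elements form a connected subtree. By \eqref{eq:agree},
\begin{equation}\label{eq:coh}
\begin{minipage}{0.82\textwidth}
if the free variables of a formula in $\Phi$ name the same elements at
$t$ and at $t'$, then $\tau_t$ and $\tau_{t'}$ agree on that formula.
\end{minipage}
\end{equation}

An \emph{item at $t$} is a formal expression $r(\sq c)$, where $\sq c$
is a tuple of entries of $t$. The type $\tau_t$ totally preorders the
items at $t$. By \eqref{eq:coh}, two items compare in the same way at
all nodes that contain both. Write $e\succeq e'$ if there is a chain
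$e=e_0\ge\dots\ge e_n=e'$ of such comparisons, and $e\succ e'$ if there
is one with a strict comparison.

\begin{lemma}\label{lem:bound}
The lengths of the sequences $e_1\succ e_2\succ\dots\succ e_n$ are
bounded.
\end{lemma}

\begin{proof}
We first straighten chains. Let $e$ be an item at $t$ and $e'$ an item
at $t'$. An item can be carried through the connected set of nodes that
contain it. So a chain from $e$ to $e'$ yields a walk
$t=t_0,\dots,t_m=t'$ in $T$ and items $e=b_0\ge\dots\ge b_{m+1}=e'$,
where $b_j$ and $b_{j+1}$ are both at $t_j$. If $t_{j-1}=t_{j+1}$, then
$b_{j-1},b_j,b_{j+1},b_{j+2}$ are all at that node, and transitivity
there lets us shorten the walk. The presence of a strict comparison is
preserved. Hence we may take the walk to be the simple path from $t$ to
$t'$. In particular, $\succ$ is irreflexive.

Now let $e_1\succ\dots\succ e_n$, and choose a node $t_i$ containing
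$e_i$ for each $i$. The items are distinct, so each node is chosen at
most $|V|$ times. Let $d$ be the number of challenges. Descend from the
root, always entering a child whose subtree contains $t_i$ for the
largest number of indices $i$, until this number is zero. One step
changes the number from $c$ to at least $(c-|V|)/d$. So the number of
steps at which it drops tends to infinity with $n$.

Each drop gives a node $t_i$ whose nearest node $p_i$ on this branch is
the node where the drop occurs. Pass to these indices, and then, by the
Erd\H{o}s--Szekeres theorem, to a subsequence in which the $p_i$ move
strictly down or strictly up the branch. Its length still tends to
infinity with $n$. Renumber it as $e_1\succ e_2\succ\cdots$.

The simple path from $t_i$ to $t_{i+1}$ passes through $p_i$. So there
is an item $a_i$ at $p_i$ with $e_i\succeq a_i\succeq e_{i+1}$, and
therefore $a_1\succ a_3\succ a_5\succ\cdots$. Straighten each of these
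chains along the branch and concatenate them, using transitivity at the
junctions. An item common to $t$ and $t\rho$ is named by a term in
$V_\rho$. Read downwards, the result is therefore a descending or an
ascending thread. Each piece has a strict comparison. At most two of
these are merged at any junction, and at most two are lost at the ends.
For large $n$ the thread has more than $B$ strict steps, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $h(e)$ be the greatest length of a $\succ$-sequence starting with
$e$. By Lemma~\ref{lem:bound}, $h$ is bounded by some number $H$. If
$e\ge e'$ at a node, then $h(e)\ge h(e')$, and if $e>e'$, then
$h(e)>h(e')$. Since the preorder at each node is total, $h$ reproduces
it exactly.

Make $N$ a ranked model as follows. A relational atom holds of a tuple
if some node contains the tuple and its type contains the corresponding
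atom. The rank $r(\sq c)$ is $h(r(\sq c))$ if some node contains
$\sq c$, and $0$ otherwise.

We claim that for every subformula $\psi$ of $\sigma$, the tuple at $t$
satisfies $\psi^f$ in $N$ iff $\psi^f\in\tau_t$. For atoms this follows
from \eqref{eq:coh} and the choice of $h$, and the Boolean cases are
immediate. Let $\psi=\exists\sq y(\gamma\wedge\chi)$. If
$\psi^f\in\tau_t$, the child of $t$ for the challenge $(\psi,f)$
supplies witnesses. Conversely, suppose there are witnesses in $N$.
Since they satisfy the guard, they lie in one node $t'$ together with
the values of the free variables. By induction
$(\gamma\wedge\chi)^g\in\tau_{t'}$ for some $g$ extending $f$. As
$\tau_{t'}$ is the type of a bag, it contains $\psi^f$. By
\eqref{eq:coh}, so does $\tau_t$. This proves the claim. Every type
contains $\sigma$, so $N\models\sigma$.

Finally, replace each rank symbol $r$ by relation symbols
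$R_1,\dots,R_H$, and read $r(\sq z)$ as the number of $j$ with
$R_j\sq z$. Rank atoms become quantifier-free formulas, so $\sigma$
becomes an ordinary guarded sentence. This sentence is satisfiable on
$N$, and it has a finite model by Theorem~\ref{thm:fmp}. The same
reading makes that model a ranked model of $\sigma$.
\end{proof}

\section{A system of natural deduction for $\Inc$ over finite models}

In this section we define the system, prove its soundness and describe
its Henkin models. As in Galliani's calculus for general models
\cite{Ga13}, teams are named by first-order formulas. A \emph{labelled
formula} $\alpha:\phi$ stands for the $\Inc$-sentence
\[
\forall\sq z\,(\neg\alpha\vee(\alpha\wedge\phi)),
\]
where $\sq z$ lists the free variables of $\alpha$ and $\phi$. It says
that the team defined by $\alpha$ satisfies $\phi$.

We also name largest teams. Let $\LL^+$ be the least extension of the
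signature $\LL$ that has, for each $\Inc$-formula $\phi$ over $\LL^+$, a
relation symbol of arity $|\Fv(\phi)|$. We write $\mx\phi$ for the atom
obtained by applying this symbol to the free variables of $\phi$ in a
fixed order. In the \emph{standard expansion} of an $\LL$-model,
$\mx\phi$ defines the largest team satisfying $\phi$.

Write $\alpha\sqsubseteq\beta$ for the universal closure of
$\alpha\to\beta$, and $\alpha\simeq\beta$ for that of
$\alpha\leftrightarrow\beta$. Let $\alpha{\restriction}\phi$ result from
$\alpha$ by existentially quantifying the free variables that are not
free in $\phi$.

\begin{table}[t]
\[
\begin{array}{c}
\rl{\alpha\sqsubseteq\beta}{\alpha:\beta}{\mathsf{Flat}\,\updownarrow}
\qquad
\rl{\alpha:\phi\qquad
\alpha{\restriction}\phi\simeq\beta{\restriction}\phi}
{\beta:\phi}{\mathsf{Loc}}
\qquad
\rl{\alpha:\phi\qquad\alpha:\psi}{\alpha:\phi\wedge\psi}
{\wedge\,\updownarrow}
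\\[4ex]
\rl{\exists\sq z(\alpha\wedge\sq x=\sq w)\sqsubseteq
\exists\sq z(\alpha\wedge\sq y=\sq w)}
{\alpha:\sq x\subseteq\sq y}{\subseteq\,\updownarrow}
\qquad
\rl{(\exists y\,\alpha):\phi}{\alpha:\forall y\phi}
{\forall\,\updownarrow}
\\[4ex]
\rl{\alpha:\phi\qquad\beta:\psi}{\alpha\vee\beta:\phi\vee\psi}
{\vee\mathsf I}
\qquad
\rl{\alpha:\phi\vee\psi}
{\alpha\sqsubseteq\mx{\alpha\wedge\phi}\vee\mx{\alpha\wedge\psi}}
{\vee\mathsf E}
\\[4ex]
\rl{\alpha:\phi}{\alpha:\exists y\phi}{\exists\mathsf I}
\qquad
\rl{\alpha:\exists y\phi}
{\alpha\sqsubseteq\exists y\mx{(\exists y\,\alpha)\wedge\phi}}
{\exists\mathsf E}
\\[4ex]
\rl{}{\mx\phi:\phi}{\mathsf{Max}_1}
\qquad
\rl{\alpha:\phi}{\alpha\sqsubseteq\mx\phi}{\mathsf{Max}_2}
\qquad
\rl{\top:\exists\sq x\sq y(\alpha\wedge\sq y\subseteq\sq x)}
{\top:\exists\sq x\sq y(\alpha\wedge\sq x\subseteq\sq y)}{\mathsf{Rev}}
\end{array}
\]
\caption{Rules for labelled formulas. Rules marked $\updownarrow$ also
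apply upwards. In the rule $\subseteq$, the sequence $\sq z$ lists the
free variables of $\alpha$ and the variables of $\sq x\sq y$, and
$\sq w$ is fresh. In $\mathsf{Rev}$, the variables $\sq x\sq y$ are
distinct and include $\Fv(\alpha)$.}\label{tab:rules}
\end{table}

\begin{definition}
The lines of a derivation are first-order formulas and labelled formulas
over $\LL^+$. The rules are those of classical natural deduction with
equality, applied to first-order lines, and those of
Table~\ref{tab:rules}.

Let $\Gamma\cup\{\phi\}$ be a finite set of $\Inc$-formulas with free
variables among $\sq x$, and add a new symbol $R$ to $\LL$. We write
$\Gamma\vdash\phi$ if $R\sq x:\phi$ is derivable from the assumptions
$R\sq x:\psi$ with $\psi\in\Gamma$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\phi$, then $\Gamma\fin\phi$.
\end{theorem}

\begin{proof}
Given a team of a finite model, interpret $R$ by it and take the
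standard expansion. All premises and conclusions in
Table~\ref{tab:rules} are sentences, so it suffices to check that each
rule preserves truth.

The rules $\mathsf{Flat}$, $\mathsf{Loc}$, $\wedge$, $\subseteq$,
$\forall$, $\vee\mathsf I$ and $\exists\mathsf I$ follow from
Definition~\ref{def:sem} and locality. The rules $\mathsf{Max}_1$ and
$\mathsf{Max}_2$ hold by the definition of the standard expansion. For
$\vee\mathsf E$, the two parts of a witnessing split satisfy
$\alpha\wedge\phi$ and $\alpha\wedge\psi$, so they are contained in the
corresponding largest teams. Likewise, a team witnessing the premise of
$\exists\mathsf E$ satisfies $(\exists y\,\alpha)\wedge\phi$.

For $\mathsf{Rev}$, regard an assignment as an edge from the value of
$\sq x$ to the value of $\sq y$. The premise gives a nonempty finite set
of $\alpha$-edges in which every edge is followed by an edge. This set
contains a cycle. The edges of the cycle form a nonempty team satisfying
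$\alpha\wedge\sq x\subseteq\sq y$.
\end{proof}

Every labelled formula $\alpha:\phi$ is interderivable with the
first-order sentence
\[
(\alpha:\phi)^\flat\ :=\ \alpha\sqsubseteq\mx{\alpha\wedge\phi}.
\]
Indeed, from $\alpha:\phi$ we get $\alpha:\alpha\wedge\phi$ and apply
$\mathsf{Max}_2$. Conversely, $\mathsf{Max}_1$ gives
$\mx{\alpha\wedge\phi}:\phi$ and
$\mx{\alpha\wedge\phi}\sqsubseteq\alpha$, so $(\alpha:\phi)^\flat$
yields $\alpha:\phi$ by $\mathsf{Loc}$.

A \emph{general model} is an $\LL^+$-structure in which all rules of
Table~\ref{tab:rules} preserve truth when each $\alpha:\phi$ is read as
$(\alpha:\phi)^\flat$. It need not be finite, nor a standard expansion.
If $X$ is a team defined by $\alpha$ whose domain contains $\Fv(\phi)$,
we write $X\Vdash\phi$ when $(\alpha:\phi)^\flat$ is true. By
$\mathsf{Loc}$, this relation does not depend on the choice of $\alpha$
and satisfies locality.

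\begin{lemma}\label{lem:henkin}
If $\Gamma\nvdash\phi$, then there is a general model in which
$R\Vdash\psi$ for all $\psi\in\Gamma$ and $R\nVdash\phi$.
\end{lemma}

\begin{proof}
General models are axiomatized by first-order implications, one for each
instance of a rule. These implications are derivable, by the
interderivability just noted. If there were no model as in the
statement, G\"odel's completeness theorem would give a derivation of
$(R\sq x:\phi)^\flat$ from the sentences $(R\sq x:\psi)^\flat$, and
hence $\Gamma\vdash\phi$.
\end{proof}

\begin{lemma}\label{lem:clauses}
In a general model, $\Vdash$ obeys the clauses of
Definition~\ref{def:sem} with all teams restricted to definable ones.
Consequently Theorem~\ref{thm:nf} holds for $\Vdash$ and definable
solutions.
\end{lemma}

\begin{proof}
The four invertible rules give the clauses for first-order formulas,
inclusion atoms, $\wedge$ and $\forall$. For $\vee$ and $\exists$, the
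introduction rules and $\mathsf{Loc}$ show that definable witnesses
suffice. Conversely, let $\alpha$ define $X$. If $X\Vdash\phi\vee\psi$,
then $\mx{\alpha\wedge\phi}$ and $\mx{\alpha\wedge\psi}$ define
witnesses, by $\mathsf{Max}_1$ and $\vee\mathsf E$. If
$X\Vdash\exists y\phi$, then $\mx{(\exists y\,\alpha)\wedge\phi}$
defines a witness, by $\mathsf{Max}_1$ and $\exists\mathsf E$. The last
statement follows from the observation after Theorem~\ref{thm:nf}.
\end{proof}

In particular $X\Vdash\psi$ implies $M\models_X\psi$. With
Lemma~\ref{lem:henkin}, this shows that $\Gamma\models\alpha$ implies
$\Gamma\vdash\alpha$ for every finite $\Gamma$, guarded or not. So the
system also derives the first-order consequences treated in \cite{Ya}.

An operator $F$ on the subsets of a sort is \emph{positive} if it is
given by first-order formulas in which its argument occurs only
positively. A set $Z$ is \emph{$E$-serial} if it is nonempty and every
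$a\in Z$ has some $b\in Z$ with $aEb$.

\begin{lemma}\label{lem:ind}
Let $D$ be a sort of a general model $M$.
\begin{itemize}
\item[(i)] For every positive operator $F$ on $D$, there are a greatest
definable $Z$ with $Z\subseteq F(Z)$ and a least definable $Z$ with
$F(Z)\subseteq Z$. Both are fixed points.
\item[(ii)] Let $E\subseteq D\times D$ be definable. If there is a
definable $E$-serial set, then there is a definable $E^{-1}$-serial set.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ has one element, then $D$ is finite and all its subsets are
definable, so both claims are clear. Otherwise we code $D$ in a single
positive power of $M$, by padding tuples and tagging them with equality
patterns. So we may assume that $D=M^n$ with $n\ge1$.

(i) We use the encoding of \cite{GH}. Let $F$ be given by
$\sq Q\sq y\,\theta(Y,\sq x,\sq y)$, where $\sq Q\sq y$ is a quantifier
prefix that binds no variable of $\sq x$, and $\theta$ is
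quantifier-free and positive in $Y$. Let $Y\sq z_1,\dots,Y\sq z_m$ be
the atoms of $\theta$ containing $Y$. Obtain $\theta'$ by replacing each
$Y\sq z_i$ by $\sq w_i=\sq z_i$, with $\sq w_i$ fresh, and put
\[
\phi:=\sq Q\sq y\,\exists\sq w_1\dots\sq w_m
\Big(\bigwedge_i\sq w_i\subseteq\sq x\wedge\theta'\Big).
\]
Let $\beta$ define a nonempty team $Z$ with domain $\sq x$. The
quantifiers of $\phi$ do not change the set of values of $\sq x$. So in
evaluating $Z\Vdash\phi$ we may replace $\sq w_i\subseteq\sq x$ by
$\beta(\sq w_i)$. The resulting formula is first-order. It defines
$F(Z)$, since by positivity it is best to choose $\sq w_i=\sq z_i$
whenever $\beta(\sq z_i)$ holds. Hence $Z\Vdash\phi$ iff
$Z\subseteq F(Z)$, and this is also true for $Z=\emptyset$.

By $\mathsf{Max}_1$ and $\mathsf{Max}_2$, the atom $\mx\phi$ defines the
greatest such $Z$. Then $F(Z)$ is definable and
$F(Z)\subseteq F(F(Z))$, so $Z=F(Z)$. The other half follows by taking
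complements.

(ii) Let $\alpha$ define $E$, and let $Z$ be definable and $E$-serial.
The team $E\cap(Z\times Z)$ witnesses the premise of $\mathsf{Rev}$. The
conclusion gives a nonempty definable team, contained in $E$, that
satisfies $\sq x\subseteq\sq y$. Its set of values of $\sq y$ is
$E^{-1}$-serial.
\end{proof}

\section{The completeness theorem}

To apply Theorem~\ref{thm:key}, we need ranks that explain why the
conclusion fails. We obtain them from Moschovakis' stage comparison
theorem \cite{Mo}. Since a general model has no ordinals available for
this purpose, we give a proof that uses only Lemma~\ref{lem:ind}.

\begin{lemma}\label{lem:stage}
Let $F$ be a positive operator on a sort $D$ of a general model, and let
$P$ be its least definable fixed point. There is a definable total
preorder $\le$ on $P$ such that
\begin{itemize}
\item[(i)] $x\in F(\{y\in P\mid y<x\})$ for every $x\in P$;
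\item[(ii)] every nonempty definable subset of $P$ has a least and a
greatest element.
\end{itemize}
\end{lemma}

\begin{proof}
For $E\subseteq D\times D$, put $A_y=\{x\mid xEy\}$ and
$B_x=\{z\mid x\notin F(A_z)\}$. The operator
$E\mapsto\{(x,y)\mid y\notin F(B_x)\}$ is positive. Fix its least
definable fixed point $E$. Then
\begin{equation}\label{eq:AB}
x\in A_y\iff y\notin F(B_x),\qquad\qquad
z\in B_x\iff x\notin F(A_z).
\end{equation}
Let $W$ be the least definable set that contains $x$ whenever it
includes $A_x$. Every nonempty definable $Z\subseteq W$ has an element
$x$ with $A_x\cap Z=\emptyset$. Otherwise $D\setminus Z$ would have the
closure property of $W$.

Call $x$ \emph{good} if
\[
x\in P\cap W,\qquad A_x=B_x,\qquad x\in F(A_x),\qquad
A_x\subseteq A_z\text{ for all }z\notin A_x .
\]
Let $G$ be the greatest definable set of good elements such that
$A_x\cup F(A_x)\subseteq G$ for all $x\in G$. If $x\in G$ and
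$z\notin G$, then $z\notin F(A_x)=F(B_x)$. By \eqref{eq:AB},
\begin{equation}\label{eq:G}
G\subseteq A_z\cap B_z\qquad\text{for all }z\notin G .
\end{equation}

Let $y\in F(G)\setminus G$. For every $z\notin G$, \eqref{eq:G} gives
$y\in F(A_z)\cap F(B_z)$, so $z$ is in neither $B_y$ nor $A_y$. Together
with \eqref{eq:G} for $y$, this shows that $A_y=B_y=G$. Then $y$ is
good: it lies in $F(G)\subseteq P$, it lies in $W$ because
$A_y\subseteq W$, and the last requirement is \eqref{eq:G}. So
$G\cup F(G)$ has the defining properties of $G$. Hence
$F(G)\subseteq G$, and therefore $G=P$.

For $x,z\in P$, let $x\le z$ mean $z\notin A_x$. This relation is
transitive by the last requirement of goodness. It is total, because
otherwise the set of those $x\in P$ with $y\in A_x$ and $x\in A_y$ for
some $y\in P$ would violate the property of $W$ noted above. Thus
$\{y\in P\mid y<x\}=A_x$. This gives (i), and the property of $W$ gives
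least elements in (ii). If a nonempty definable set had no greatest
element, Lemma~\ref{lem:ind}(ii) would give a nonempty definable subset
of $P$ with no least element.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
Let $\Gamma$ be a finite set of $\forall$-guarded formulas and $\phi$ a
guarded formula of $\Inc$. Then
\[
\Gamma\fin\phi\iff\Gamma\vdash\phi .
\]
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:sound}. Suppose that
$\Gamma\nvdash\phi$, and take a general model $M$ as in
Lemma~\ref{lem:henkin}. We describe the situation in $M$ by a ranked
guarded sentence.

First replace each unguarded $\exists y\chi$ in a premise by
$\exists y(C\sq zy\wedge\chi)$, where $\sq z$ lists
$\Fv(\exists y\chi)$ and $C\sq zy$ is the atom $\mx{\sq zy=\sq zy}$.
This atom is true of all tuples in $M$, so the new premises still hold
for $R$ under $\Vdash$. They are guarded, and they imply the old ones
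under every interpretation of $C$.

By Lemma~\ref{lem:clauses}, the system of each premise has a definable
solution with $Y_0=R$. Name these solutions by new relation symbols. Let
$\sigma_\Gamma$ say that they are solutions and that $R\subseteq Y_0$ in
each of them. This is a guarded first-order sentence, with $R$ and the
new symbols as its outer guards.

Next let $(Y_i\sq x_i,\theta_i)_{i\le n}$ be the system of $\phi$. It
defines a positive operator $\Theta$ on the sort
$D=\bigsqcup_iM^{|\sq x_i|}$. Let $P=\bigsqcup_iP_i$ be the least
definable fixed point of the dual operator
$F(Z)=D\setminus\Theta(D\setminus Z)$. Then $D\setminus P$ is a
definable solution. Since $R\nVdash\phi$, its component $Y_0$ is a
proper subset of $R$. So $R$ meets $P_0$.

Take the preorder of Lemma~\ref{lem:stage}. For $\sq a\in P_i$, let
$r_i(\sq a)$ be the equivalence class of $(i,\sq a)$. For
$\sq a\notin P_i$, let it be a new top element. These ranks are
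definably finite. Obtain $\theta_i'$ from $\theta_i$ by replacing each
atom $Y_j\sq z$ by
\[
\neg\big(P_j\sq z\wedge r_j(\sq z)<r_i(\sq x_i)\big).
\]
The result is a ranked guarded formula. Indeed, unknowns occur under a
quantifier only in conditions of kind (b), where the guard contains
$\sq x_i$. By Lemma~\ref{lem:stage}(i), $M$ satisfies
\[
\sigma_\phi\ :=\ \exists\sq x(R\sq x\wedge P_0\sq x)\ \wedge\
\bigwedge_{i\le n}\forall\sq x_i(P_i\sq x_i\to\neg\theta'_i).
\]

By Theorem~\ref{thm:key}, $\sigma_\Gamma\wedge\sigma_\phi$ has a finite
ranked model $N$. By Theorem~\ref{thm:nf}, the team $R$ satisfies
$\Gamma$ in $N$. Suppose that it also satisfies $\phi$, and take a
solution of the system of $\phi$ with $Y_0=R$. Then $Y_0$ meets $P_0$.
Choose $i$ and $\sq a\in Y_i\cap P_i$ with $r_i(\sq a)$ least. No tuple
in any $Y_j$ belongs to $P_j$ and has smaller rank. Since $\theta_i$
holds at $\sq a$ and is positive in the unknowns, $\theta'_i$ holds at
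$\sq a$. This contradicts $\sigma_\phi$. Hence $\Gamma\not\fin\phi$.
\end{proof}

\section{Applications}

We begin by showing that the reversal rule is needed already for
quantifier-free formulas.

\begin{example}\label{ex:qf}
For an inclusion atom $\iota$, put
$\phi(\iota):=\neg Pz\vee\big(w\subseteq z\wedge(Pz\vee\iota)\big)$.
Then
\[
\phi(zy\subseteq zx)\fin\phi(zx\subseteq zy),
\qquad\text{but}\qquad
\phi(zy\subseteq zx)\not\models\phi(zx\subseteq zy).
\]
\end{example}

\begin{proof}
Let a finite team $X$ satisfy the premise. Let $Y$ be the part chosen
for the right disjunct, and let $Z\subseteq Y$ be the part chosen for
the atom $zy\subseteq zx$. For each value of $z$ in $Z$, the
corresponding pairs $(x,y)$ form a graph with a cycle. Let $Z'$ consist
of the assignments on these cycles, so that $Z'$ satisfies
$zx\subseteq zy$. Let $Y'$ consist of $Z'$ and all members of $Y$
satisfying $Pz$. Then $Y'\subseteq Y$ has the same values of $z$ as $Y$,
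so it satisfies $w\subseteq z$. The rest of $X$ satisfies $\neg Pz$.
Thus $X$ satisfies the conclusion.

For the second claim, take the model $\mathbb N$ with $P=\{0\}$. Let the
values of $(z,w,x,y)$ be $(0,1,0,0)$ and all $(1,1,n,n+1)$. This team
satisfies the premise. The conclusion would require a nonempty set of
assignments with $z=1$ that satisfies $x\subseteq y$. Considering its
least value of $x$ shows that there is none.
\end{proof}

We turn to fixed-point logic. The language $\FP$ extends first-order
logic by formulas $[\mu Y\sq x.\,\theta](\sq z)$, where $\theta$ is
positive in the relation variable $Y$ and may have further free
variables as parameters. Greatest fixed points $\nu$ are defined by
duality. The fragment $\mGF$ \cite{GW} consists of the formulas in which
all quantifiers are guarded, no guard contains a relation variable, and
no fixed point has first-order parameters.

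Let $\FP_{\mathrm{fin}}$ be classical first-order logic with equality,
applied to all $\FP$-formulas, together with the universal closures of
the following axioms:
\[
\begin{array}{ll}
(\mathsf{Fix})&
\theta[\mu Y\sq x.\theta/Y]\to[\mu Y\sq x.\theta](\sq x),\\[1ex]
(\mathsf{Ind})&
\forall\sq x(\theta[\psi/Y]\to\psi)\to
\forall\sq x([\mu Y\sq x.\theta](\sq x)\to\psi),\\[1ex]
(\mathsf{Rev})&
\mathrm{WF}(\psi(\sq x,\sq y))\to\mathrm{WF}(\psi(\sq y,\sq x)).
\end{array}
\]
Here $\psi$ is any $\FP$-formula, and $\mathrm{WF}(\psi)$ abbreviates
$\forall\sq x[\mu Y\sq x.\forall\sq y(\psi\to Y\sq y)](\sq x)$. The
first two schemes are Park's axioms. The third holds in finite models,
where both of its sides say that the relation has no cycle.

\begin{theorem}\label{thm:mgf}
A sentence of $\mGF$ is true in all finite models if and only if it is
provable in $\FP_{\mathrm{fin}}$.
\end{theorem}

For the proof, let $\phi$ be a consistent sentence of $\mGF$; we must
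find a finite model. Henkin's construction, with fixed-point formulas
treated as atomic, gives a model $M$ of $\phi$ and of the axioms. For
the rest of the proof, \emph{definable} means definable in $M$ by an
$\FP$-formula with parameters.

By induction on formulas, $\mathsf{Fix}$ and $\mathsf{Ind}$ imply that
positive formulas are monotone on definable sets, and that equivalent
formulas may replace each other. Lemma~\ref{lem:ind}(i) then holds for
all operators given by positive $\FP$-formulas. Moreover
$\mathrm{WF}(\psi)$ holds exactly if there is no definable $\psi$-serial
set, so Lemma~\ref{lem:ind}(ii) holds as well. The proof of
Lemma~\ref{lem:stage} therefore applies without change. It defines the
preorder uniformly from the operator.

Put $\phi$ in negation normal form, using $\mu$ and $\nu$, with each
relation variable bound only once. A \emph{position} is an occurrence of
a subformula together with an assignment to its free variables. The
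\emph{moves} are those of the usual evaluation game \cite{GW}. From a
conjunction or disjunction one moves to a component. From a guarded
quantification one moves to its matrix, with values that satisfy the
guard. From $[\mu Y\sq x.\theta](\sq z)$, $[\nu Y\sq x.\theta](\sq z)$
or $Y\sq z$ one moves to the \emph{body} $\theta$ of $Y$, giving $\sq x$
the values of $\sq z$.

The following certificates are a form of the signatures of Streett and
Emerson \cite{SE}. Let $\psi$ be a subformula whose free relation
variables have been given values, and count their atoms as literals. A
\emph{certificate} for $\psi$ consists of a set $T$ of positions within
$\psi$ and a linearly ordered rank $r_Y$ for each variable $Y$ bound by
$\mu$ in $\psi$. The rank $r_Y$ is defined on the positions of $T$ that
lie in the body of $Y$. Call a move $\pi\to\pi'$ from $\pi\in T$
\emph{safe} if $\pi'\in T$ and, for each such $Y$,
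\begin{itemize}
\item $r_Y(\pi')\le r_Y(\pi)$ if both positions lie in the body of $Y$;
\item $r_Y(\pi')<r_Y(\pi)$ if $\pi$ is an atom $Y\sq z$.
\end{itemize}
We require that all literals in $T$ be true, that each disjunctive or
existential position of $T$ have a safe move, and that all moves from
the other positions of $T$ be safe.

\begin{lemma}\label{lem:cert}
For all definable values of its free relation variables, $\psi$ has a
definable certificate that contains every position $(\psi,s)$ true in
$M$. Its ranks attain a minimum and a maximum on every nonempty
definable subset of their domains. The certificate is defined uniformly
from the given values and depends only on them.
\end{lemma}

\begin{proof}
We use induction on $\psi$. For literals, connectives and guarded
quantifiers, take the union of the certificates of the immediate
subformulas and add the true positions of $\psi$.

For $\psi=[\nu Y\sq x.\theta](\sq z)$, take the certificate of $\theta$
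with $Y$ interpreted by this fixed point, and add the true positions of
$\psi$. The new moves lead to true positions of $\theta$. These lie in
no body of a variable bound in $\theta$, so the moves are safe.

Let $\psi=[\mu Y\sq x.\theta](\sq z)$. Apply Lemma~\ref{lem:stage} to
the operator given by $\theta$, obtaining a preorder on its least fixed
point $P$. For $\sq c\in P$, let $(T^{\sq c},r^{\sq c})$ be the
certificate of $\theta$ with $Y$ interpreted by
$\{\sq d\in P\mid\sq d<\sq c\}$. It depends only on the equivalence
class of $\sq c$. By Lemma~\ref{lem:stage}(i), it contains the position
$(\theta,\sq c)$.

Let $T$ consist of all the sets $T^{\sq c}$ and the true positions of
$\psi$. For $\pi\in\bigcup_{\sq c}T^{\sq c}$, choose $\sq c$ least with
$\pi\in T^{\sq c}$, and let $r_Y(\pi)$ be the class of $\sq c$. For an
inner $\mu$-variable $Z$, let $r_Z(\pi)=(r_Y(\pi),r^{\sq c}_Z(\pi))$,
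ordered lexicographically. These ranks are definable by uniformity, and
their extrema are found one coordinate at a time.

A move from $\pi$ that is safe in $T^{\sq c}$ either lowers $r_Y$, and
with it all the inner ranks concerned, or keeps $r_Y$ and respects the
inner ranks. So it remains safe. If $\pi$ is an atom $Y\sq u$ with value
$\sq d$, then $\sq d<\sq c$. Its move leads to
$(\theta,\sq d)\in T^{\sq d}$, which has smaller rank $r_Y$ and lies in
no inner body. Finally, the move from a true position of $\psi$ leads to
some $(\theta,\sq d)$ with $\sq d\in P$, which is in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
Apply Lemma~\ref{lem:cert} to $\phi$. Introduce a relation symbol
$T_\psi$ and rank symbols $r_{Y,\psi}$ for each subformula occurrence
$\psi$. Concatenate the linear orders of the different $Y$, and give
undefined ranks a new top value. Regard $M$ as a first-order structure
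with one relation for each $\FP$-formula. Then the ranks are definably
finite.

A ranked guarded sentence says that these symbols form a certificate
containing the position of $\phi$. For example, the condition for
$\psi(\sq z)=\exists\sq y(\gamma\wedge\chi(\sq u))$ is
\[
\forall\sq z\Big(T_\psi\sq z\to\exists\sq y\big(\gamma\wedge
T_\chi\sq u\wedge\bigwedge_Yr_{Y,\chi}(\sq u)\le r_{Y,\psi}(\sq z)
\big)\Big),
\]
where $Y$ ranges over the $\mu$-variables whose bodies contain $\psi$.
By Theorem~\ref{thm:key}, the sentence has a finite ranked model $N$.

Let the verifier make only safe moves in the evaluation game of $\phi$
on $N$. The play stays in $T$, so she wins every finite play. In an
infinite play, let $Y$ be the outermost variable that is unfolded
infinitely often. The play eventually stays in the body of $Y$. If $Y$
were bound by $\mu$, then $r_Y$ would eventually never increase and
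would decrease infinitely often, which is impossible in $N$. So the
verifier wins, and $N\models\phi$.
\end{proof}

Finally, extend $\mGF$ by quantifications
$\exists\sq y\bigwedge_i(\gamma_i\wedge\psi_i)$, in which each atom
$\gamma_i$ need only contain the free variables of $\psi_i$ and uses no
relation variable. This syntax includes the usual normal form of
\emph{guarded negation fixed-point logic} \cite{BCS}.

\begin{corollary}\label{cor:gn}
Theorem~\ref{thm:mgf} also holds for sentences of this extended syntax.
\end{corollary}

\begin{proof}
We follow the reduction to $\mGF$ in \cite{BCS}. Let $\phi$ be
consistent, let $n\ge1$ bound its number of variables, and add a new
$n$-ary relation symbol $C$. We use Otto's theorem \cite{Ot} that every
finite structure is guarded bisimilar to a finite \emph{$n$-acyclic}
one. In such a structure, the traces of the guarded sets on any set of
at most $n$ elements can be arranged in a tree decomposition of that
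set. Sentences of $\mGF$ are invariant under guarded bisimulation
\cite{GW}.

Consider $q=\exists\sq y\bigwedge_i(\gamma_i\wedge\psi_i)$, and regard
the $\psi_i$ as atoms. Take all formulas of size at most $K$ that imply
$q$, have no additional free variables, and are built by $\wedge$ and
guarded existential quantification from atoms and instances of the
$\psi_i$. The $\psi_i$ are not used as guards. Let $q^*$ be their
disjunction, up to renaming of bound variables. For $K$ large enough,
two facts hold.

First, $q^*$ is equivalent to $q$ when $C$ is the full relation, since
guarding the quantifier of $q$ by $C$ gives one of the disjuncts.
Second, $q^*$ is equivalent to $q$ at every guarded tuple of an
$n$-acyclic structure. Indeed, take a tree decomposition of the elements
used in a match of $q$, rooted at a node containing the given tuple.
Describing it by nested guarded quantifiers, and placing each
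$\gamma_i\wedge\psi_i$ at a node containing its arguments, gives a
disjunct. Its size is bounded in terms of $n$, $q$ and the signature.

Replacing each $q$ by $q^*$, from the inside out, gives a sentence
$\phi^*$ of $\mGF$. By the first fact, a Henkin model of $\phi$ becomes
one of $\phi^*$ when $C$ is interpreted as the full relation. So
$\phi^*$ has a finite model, which we may take to be $n$-acyclic. By the
second fact and induction on formulas and fixed-point stages,
corresponding subformulas of $\phi$ and $\phi^*$ agree there on guarded
tuples. Hence $\phi$ has a finite model.
\end{proof}

The derivations provided by these theorems may pass through unguarded
formulas, because the comparison of stages in Lemma~\ref{lem:stage}
relates arbitrary pairs of tuples. We leave open whether the reversal
scheme can be restricted to guarded instances. A related question is to
find axioms for the finite validities of the $\mu$-calculus with
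converse within its own modal language.

\end{document}
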